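\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cmax}{C_{\max}}
\DeclareMathOperator{\re}{Re}

\title{\bf Fast Hankel and Legendre Transforms\\ Without Subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$ by $n$ Hankel matrix can be applied to a vector in $O(n\log n)$ operations, but the fast algorithms rely on cancellation. We ask what is possible in two semirings that have none: the non-negative reals and the tropical semiring $(\max,+)$. The answer depends on the curvature of the sequence that defines the matrix. We prove three results:
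\begin{enumerate}[label=(\arabic*),noitemsep]
\item Every log-convex Hankel matrix is computed \emph{exactly} by a circuit with non-negative weights and $n2^{O(\sqrt{\log n})}$ wires. This covers all totally non-negative Hankel matrices and, after scaling, the Vandermonde matrix $(q^{ij})$ and the Gaussian kernel. The best bound we know of from earlier work is quadratic.
\item The discrete Legendre transform, which is the Fourier transform of the tropical semiring, has circuits of size $O(n\log^4 n)$ and requires size $\Omega(n\log n)$. In each fixed depth $d$, every strictly convex Hankel matrix has tropical complexity $\Theta(n^{1+1/\lceil d/2\rceil})$.
\item With the opposite curvature there is no speed-up in general: we give explicit Hankel matrices that require $n(n-1)$ wires in each semiring.
\end{enumerate}
\end{abstract}

\section{Introduction}

The fast Fourier transform writes a dense matrix as a product of a few sparse ones. It depends on sums of roots of unity being zero, and for this reason it is commonly regarded as unavailable in semirings without additive inverses~\cite{serang}. Yet several relatives of the Fourier matrix live in such semirings. Evaluating a polynomial on a positive geometric progression is one example, Gaussian convolution is another, and the Legendre transform is a third. In this work we show that all of them have sparse factorisations in their own semirings.

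We compare three kinds of linear circuits, namely those with
\begin{enumerate}[noitemsep]
\item arbitrary real weights (\emph{signed} circuits),
\item non-negative real weights (\emph{monotone}, or subtraction-free, circuits), and
\item real weights, with $\max$ and $+$ in place of $+$ and $\times$ (\emph{tropical} circuits).
\end{enumerate}

\paragraph{Algebraic view}
A gate of a signed or monotone circuit outputs a weighted sum of its predecessors, so the circuit computes a map $y=Ax$. A tropical circuit computes $y_i=\max_j(a_{ij}+x_j)$. For instance, the tropical matrix $a_{ij}=ij$ defines the \emph{discrete Legendre transform}.

\paragraph{Path view}
A circuit is also a directed acyclic graph with weighted edges, called wires. In the first two models, $a_{ij}$ is the sum, over all paths from input $j$ to output $i$, of the product of the weights on the path. In the tropical model it is the largest total weight of such a path. So in the last two models no path may contribute more than the entry that it belongs to.

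This restriction has a numerical benefit. Suppose that a monotone circuit of depth $d$ and polynomial size is evaluated in floating point, with unit roundoff $u$, correctly rounded weights, pairwise summation, and no overflow or underflow. By the standard analysis~\cite{higham}, output $i$ has error $O(ud\log n)\cdot(A|x|)_i$ to first order. For $x\ge0$ every output is then relatively accurate, however small it is.

\paragraph{Relative complexity}
Let $C_\pm(A)$, $C_+(A)$ and $\Cmax(A)$ be the least number of wires needed for $A$ in the three models. We study the \emph{Hankel matrices}
\[
H_n(h):=\bigl(h(i+j)\bigr)_{0\le i,j<n}.
\]
Reversing the columns turns them into Toeplitz matrices, so they represent convolution with a fixed sequence. We always have $C_\pm(H_n(h))=O(n\log n)$, whereas the obvious circuit in the other two models has $n^2$ wires.

\begin{question}
Do the classical positive Hankel and Vandermonde matrices, and the Legendre transform, have circuits of almost linear size without subtraction?
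\end{question}

The background to this question is in Section~\ref{sec:related}. Our bounds are collected in Table~\ref{tab:bounds}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Model & Matrices & Upper bound & Lower bound\\
\hline
monotone & log-convex Hankel & $n2^{O(\sqrt{\log n})}$ & $\Omega(n\log n)^*$\\
tropical & Legendre & $O(n\log^4n)$ & $\Omega(n\log n)$\\
tropical, depth $d$ & strictly convex Hankel & $O(n^{1+1/\lceil d/2\rceil})$ & $\Omega(n^{1+1/\lceil d/2\rceil})$\\
both & (log-)concave Hankel & $n^2$ & $n(n-1)^*$\\
\hline
\end{tabular}
\caption{Circuit size without subtraction. A starred bound holds for some matrix in the class; the other bounds hold for all of them.}
\label{tab:bounds}
\end{table}

\subsection{Our results}

Our main result concerns sequences of the following kind.

\begin{definition}[Log-convexity]
A positive sequence $h$ is \emph{log-convex} if $h(t)^2\le h(t-1)h(t+1)$ for all $t$. It is \emph{log-concave} if the reverse inequality holds for all $t$.
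\end{definition}

In Section~\ref{sec:monotone} we show that log-convexity alone makes subtraction nearly useless. We assume no smoothness and no bound on the range of the entries.

\begin{theorem}\label{thm:monotone}
If $h$ is log-convex, then $H_n(h)$ has a monotone circuit of size $n2^{O(\sqrt{\log n})}$ and depth $O(\sqrt{\log n})$. The implied constants do not depend on $h$.
\end{theorem}

Recall that a matrix is \emph{totally non-negative} if all its minors are non-negative.

\begin{corollary}\label{cor:examples}
Each of the following $n\times n$ matrices $A$ has $C_+(A)\le n2^{O(\sqrt{\log n})}$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item every totally non-negative Hankel matrix, such as the Hilbert matrix;
\item the symmetric Pascal matrix, with entries $\binom{i+j}{i}$;
\item the matrices $(q^{ij})$ and $(\exp(-\gamma(i-j)^2))$, for all $q,\gamma>0$;
\item every lower triangular Toeplitz matrix $(f(i-j))_{i\ge j}$ with $f$ log-convex.
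\end{enumerate}
\end{corollary}

In Section~\ref{sec:tropical} we turn to tropical circuits, where our bounds are sharper. For the Legendre transform we come within a polylogarithmic factor of the classical FFT.

\begin{theorem}\label{thm:legendre}
The $n\times n$ matrix $(ij)$ has tropical circuits of size $O(n\log^4n)$.
\end{theorem}

We also determine the complexity in every constant depth. Since $ij=\frac12((i+j)^2-i^2-j^2)$, the next theorem applies in particular to the Legendre transform.

\begin{theorem}\label{thm:depth}
Let $h$ be strictly convex. For each fixed $d\ge1$, the smallest tropical circuit of depth at most $d$ for $H_n(h)$ has size $\Theta(n^{1+1/\lceil d/2\rceil})$. With no restriction on depth, $\Cmax(H_n(h))=\Omega(n\log n)$.
\end{theorem}

Finally, Section~\ref{sec:concave} shows that the sign of the curvature matters.

\begin{theorem}\label{thm:concave}
Let $g(t):=(8n^2)^{t+1}$. The log-concave sequence $2^{-g}$ and the concave sequence $-g$ satisfy
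\[
C_+(H_n(2^{-g}))\ge n(n-1),\qquad \Cmax(H_n(-g))\ge n(n-1).
\]
\end{theorem}

As we explain there, this separates totally non-negative Hankel matrices from totally non-negative Toeplitz matrices by a factor of $n^{1-o(1)}$.

\subsection{Notation}

Input gates have no incoming wires and output gates have no outgoing wires. The \emph{size} of a circuit is its number of wires, and its \emph{depth} is the length of its longest path. As usual for circuits, the weights may depend on the matrix and we do not charge for computing them.

Three operations do not increase size or depth: permuting rows or columns, passing to a submatrix, and multiplying rows or columns by positive constants (in the tropical model, adding constants to them). A circuit for the sum of two matrices (their maximum, in the tropical model) is obtained by identifying the inputs and the outputs of two circuits.

Indices start from $0$, and $\log$ is the binary logarithm. For a sequence $\varphi$ we write $\varphi'(t):=\varphi(t+1)-\varphi(t)$, so $\varphi$ is convex when $\varphi'$ is non-decreasing. A convex sequence on an interval extends to $\Z$ by continuing it linearly. We therefore assume that convex and log-convex sequences are defined on all of $\Z$.

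\section{Related work}\label{sec:related}

\paragraph{Signed circuits}
The bound $O(n\log n)$ for Hankel matrices comes from the FFT of Cooley and Tukey~\cite{cooley}, and Bluestein's identity~\cite{bluestein} extends it to $(q^{ij})$. A recent preprint computes the exact complex Fourier transform in $o(n\log n)$ operations~\cite{openai}. By Theorem~\ref{thm:depth}, no such saving is possible for its tropical counterpart. The fast Gauss transform~\cite{greengard} and butterfly algorithms~\cite{candes} are also multiscale methods, but they use signed expansions and give approximate results.

\paragraph{Totally non-negative matrices}
Accurate computation with these matrices is based on their factorisation into non-negative bidiagonal matrices; see the survey of Demmel et al.~\cite{demmel}. This yields monotone circuits of quadratic size. We are not aware of an earlier exact monotone circuit of size $O(n^{2-\epsilon})$ for the Hilbert matrix, the symmetric Pascal matrix, or $(q^{ij})$ with $q\ne1$. The issue also arises in practice: Auricchio et al.~\cite{auricchio} report that they left the FFT out of their Gaussian kernel computations because of numerical instability.

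\paragraph{Monotone circuits}
Jukna and Sergeev~\cite{js} survey linear circuits over semirings. Some hypothesis on $h$ is necessary, because Grinchuk and Sergeev~\cite{grinchuk} found $0/1$ circulant matrices of monotone complexity $n^{2-o(1)}$. In the other direction, Hrube\v{s}~\cite{hrubes} showed that a circuit with subtraction can be simulated monotonically when its output is added, with a small enough coefficient, to a fixed positive polynomial. Our Lemma~\ref{lem:fourier} is a quantitative version of his idea for the FFT.

\paragraph{Tropical circuits}
The analogy between the Legendre and Fourier transforms is a central theme of idempotent analysis~\cite{litvinov}. The discrete Legendre transform can be computed in linear time~\cite{lucet}, and so can the tropical product of any convex Hankel matrix with a vector~\cite{smawk}. These algorithms branch on comparisons of the input and do not give tropical circuits. The closest construction that we know is that of Auricchio et al.~\cite{auricchio}, also used by Jacobs and Phillips~\cite{jacobs}. It realises the squared distances of a $D$-dimensional grid with $n$ points as path lengths in a graph with $Dn^{1+1/D}$ edges. For $D=1$, which is the case of the Legendre transform, this is quadratic.

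\paragraph{Techniques}
Our recursion has the shape of Toom's multiplication algorithm~\cite{toom} in transposed form, and the factor $2^{O(\sqrt{\log n})}$ has the same origin as his. What is new is that convexity lets us choose the evaluation points so that no negative coefficient appears. Each step evaluates a sum of Kronecker products through overlapping rank-one terms, as Find et al.~\cite{find} do for boolean Kronecker products. Our lower bounds for convex sequences adapt the counting arguments for shifting graphs~\cite{pv,py} and for oblivious routing~\cite{bh}.

\section{Monotone circuits}\label{sec:monotone}

This section contains the proofs of Theorem~\ref{thm:monotone} and Corollary~\ref{cor:examples}.

\subsection{Folding}\label{sec:folding}

The simplest log-convex sequence is $h(t)=\lambda^t$. Its Hankel matrix has rank one and needs only $2n$ wires. Here is the block version of this fact.

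\begin{lemma}[Folding]\label{lem:fold}
Let $U$ be a finite set of integers. For $u\in U$, let $\lambda_u>0$ and let $W_u$ be an $m\times m$ matrix with a monotone circuit of size $s_u$ and depth at most $d$. Consider the $b\times b$ block matrix whose block $(a,a')$ is
\begin{equation}\label{eq:fold}
\sum_{u\in U}\lambda_u^{\,a+a'-u}\,W_u .
\end{equation}
It has a monotone circuit of size $2|U|bm+\sum_us_u$ and depth at most $d+2$. The same holds for tropical circuits with $\max_{u}\bigl(\mu_u(a+a'-u)+W_u\bigr)$ in place of~\eqref{eq:fold}, for any real $\mu_u$.
\end{lemma}

\begin{proof}
Take one copy of the circuit for each $W_u$. Join input $r'$ of block $a'$ to input $r'$ of this copy, with weight $\lambda_u^{a'}$. Join output $r$ of the copy to output $r$ of block $a$, with weight $\lambda_u^{a-u}$. In the tropical case use the weights $\mu_ua'$ and $\mu_u(a-u)$.
\end{proof}

Before folding a Hankel matrix we thin it out. Let $n=Bm$ and let $c$ divide $B$. Cut $H_n(h)$ into $m\times m$ blocks, and group the block rows and the block columns by their residues modulo $c$. This partitions the matrix into $c^2$ submatrices, which we call \emph{classes}. The class with residues $(\alpha,\beta)$ is a $b\times b$ block matrix with $b=B/c$, and its block $(a,a')$ is
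\begin{equation}\label{eq:class}
H_m\bigl(h(t_{a+a'}+\cdot)\bigr),\qquad\text{where } t_u:=(\alpha+\beta+cu)m,\quad 0\le u\le 2b-2.
\end{equation}

\paragraph{Our approach}
All blocks on the antidiagonal $a+a'=u$ are equal, and Lemma~\ref{lem:fold} lets them share one small circuit. The price is that this circuit also contributes to the other antidiagonals. If $\ln h$ is strongly curved near $t_u$, a suitable $\lambda_u$ makes these stray contributions tiny, and we can compensate for them by lowering the other blocks slightly. If $\ln h$ is nearly linear there, we do not share at all and use a monotone version of the FFT on each block.

The compensation destroys log-convexity, so we work with a larger family. We say that $w$ is \emph{$\eta$-close} to a positive sequence $g$ on a set if $|w(t)/g(t)-1|\le\eta$ for all $t$ in the set.

\subsection{Blocks of small curvature}

We first treat sequences that are dominated by their constant term.

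\begin{lemma}\label{lem:fourier}
Let $P\ge p$ be a power of two, let $\zeta$ be a primitive $P$-th root of unity, and let $k\ge1$. Suppose that the real sequence $w$ satisfies
\[
w(t)=c_0+\sum_{\theta\in\Z_P}a_\theta\zeta^{\theta t}\quad(0\le t\le2p-2),
\qquad c_0\ge2^{2k-1}\sum_\theta|a_\theta| .
\]
Then $H_p(w)$ has a monotone circuit of size $O(kP^{1+1/k})$ and depth $2k$.
\end{lemma}

\begin{proof}
Write $P$ as a product of $k$ powers of two, each at most $2P^{1/k}$. The mixed-radix FFT computes $F=(\zeta^{\theta j})$ with $k$ layers of at most $2P^{1+1/k}$ wires each. Its weights are complex numbers of modulus one, and there is exactly one path from each input to each output. This gives a complex circuit of depth $2k$ for $F\operatorname{diag}(a)F$. In it, input $j$ and output $i$ are joined by one path for each $\theta$. That path has $2k$ wires, and the product of its weights is $a_\theta\zeta^{\theta(i+j)}$.

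Let $\iota=\sqrt{-1}$. Replace each gate $v$ by four gates $(v,r)$, $r\in\Z_4$. Replace a wire from $v$ to $v'$ of weight $z$ by the sixteen wires from $(v,r)$ to $(v',r+q)$, with weights
\[
z_q:=\tfrac12\bigl(|z|+\re(z\iota^{-q})\bigr)\ge0 .
\]
For $\nu=0,1,2,3$ the sum $\sum_qz_q\iota^{q\nu}$ equals $2|z|$, $z$, $0$ and $\bar z$, respectively. Consider a path of the old circuit whose $2k$ weights have product $Z$. By Fourier inversion on $\Z_4$, its lifts that begin and end in copy $0$ have total weight
\[
\tfrac14\bigl(2^{2k}|Z|+Z+\bar Z\bigr).
\]
Keep copy $0$ of the first $p$ inputs and outputs, and double the weights in the last layer. The resulting monotone circuit has entries
\[
2^{2k-1}\sum_\theta|a_\theta|+w(i+j)-c_0 .
\]
It remains to add a non-negative multiple of the all-$1$ matrix, which takes $2p$ wires.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $k,\Lambda\ge1$, and let $\varphi$ be convex with $m(\varphi'(2m)-\varphi'(0))\le\Lambda$. Suppose that $w$ is $\eta$-close to $g:=\exp\varphi$ on $\{0,\dots,2m-2\}$, where $\eta\le4^{-k}/(3\sqrt m)$. Then $H_m(w)$ has a monotone circuit of size $\Lambda2^{O(k)}m^{1+1/k}$ and depth at most $2k$.
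\end{lemma}

\begin{proof}
Put $\sigma:=\Lambda/m$. After continuing $\varphi$ linearly outside $\{0,\dots,2m+1\}$, we may assume that any two of its slopes differ by at most $\sigma$. We also set $w=g$ outside $\{0,\dots,2m-2\}$.

Let $\kappa:=4^{-k}/16$ and $p:=\lfloor\kappa/\sigma\rfloor$. If $p=0$, then $m<\Lambda/\kappa$ and the circuit with $m^2$ wires suffices. Otherwise $p\le m$ and $m/p\le2\Lambda/\kappa$. Cut the matrix into at most $(2m/p)^2$ blocks, each of which is a submatrix of some $H_p(w(t_0+\cdot))$. It is enough to give each of these a circuit of size $O(kp^{1+1/k})$ and depth $2k$.

Multiplying a sequence by a geometric progression only scales the rows and columns of its Hankel matrix. So we may assume that $t_0=0$ and $\varphi(0)=\varphi'(0)=0$. Let $P$ be the power of two with $4p\le P<8p$, so that $P\sigma\le8\kappa$. On $\{0,\dots,P/2\}$ the sequence $g$ is convex and non-decreasing, with $g(0)=g(1)=1$ and $g\le\exp(4\kappa)\le2$.

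Define $E\colon\Z_P\to\mathbb R$ by $E(t):=g(|t|)$ for $|t|\le P/2$, and expand it as $E(t)=\sum_\theta\hat E(\theta)\zeta^{\theta t}$ with $\zeta=\exp(2\pi\sqrt{-1}/P)$. Its mean $\hat E(0)$ is at least $1$. The second differences of $E$ sum to zero. They are non-negative except at $P/2$, where the value is
\[
-2\bigl(g(P/2)-g(P/2-1)\bigr)\ge-4\sigma .
\]
Their absolute values therefore sum to at most $8\sigma$. Taking second differences multiplies $\hat E(\theta)$ by $-4\sin^2(\pi\theta/P)$. Hence for $1\le|\theta|\le P/2$,
\[
|\hat E(\theta)|\le\frac{8\sigma/P}{4\sin^2(\pi\theta/P)}\le\frac{\sigma P}{2\theta^2},
\qquad\text{so that}\qquad
\sum_{\theta\ne0}|\hat E(\theta)|\le2\sigma P\le4^{-k}.
\]

Next let $R\colon\Z_P\to\mathbb R$ equal $w-g$ on $\{0,\dots,2p-2\}$ and vanish elsewhere. We have $|R|\le2\eta$, so the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_\theta|\hat R(\theta)|\le\Bigl(\sum_tR(t)^2\Bigr)^{1/2}\le\eta\sqrt{8p}\le4^{-k}.
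\]
Since $w=E+R$ on $\{0,\dots,2p-2\}$, Lemma~\ref{lem:fourier} applies with $c_0=\hat E(0)\ge1$ and $\sum_\theta|a_\theta|\le2\cdot4^{-k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monotone}}

Assume that $n\ge2$ and set
\[
k:=\lceil\sqrt{\log n}\,\rceil,\qquad B:=6\cdot2^k,\qquad N:=B^k,\qquad
\delta:=\frac1{4kN^2},\qquad\Lambda:=\ln(B/\delta).
\]
Then $n\le N\le n2^{O(k)}$ and $\Lambda=O(k^2)$. We prove the following statement by induction on $\ell=0,\dots,k$, for bounds $S_\ell$ given by the recurrence~\eqref{eq:rec} below.
\begin{quote}
$(*)$ If $w$ is $4(k-\ell)\delta$-close to a log-convex sequence $g$ on $\{0,\dots,2B^\ell-2\}$, then $H_{B^\ell}(w)$ has a monotone circuit of size at most $S_\ell$ and depth at most $2k+2\ell$.
\end{quote}
The theorem is the case $\ell=k$ and $w=g=h$. All closeness parameters in the proof are at most $4k\delta=N^{-2}$. As $N\ge12^k$, this is at most $4^{-k}/(3\sqrt N)$, which is small enough for Lemma~\ref{lem:flat}.

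For $\ell=0$ the matrix is a positive number, and $S_0=1$. Let $\ell\ge1$, $m:=B^{\ell-1}$ and $\varphi:=\ln g$. Partition $H_{B^\ell}(w)$ into classes as in~\eqref{eq:class} with $c=6$, and fix one class. For each of its fewer than $B/3$ indices $u$, put
\[
\sigma_u:=\varphi'(t_u+2m)-\varphi'(t_u),\qquad
\rho_u:=\varphi'(t_u)+\sigma_u/2,\qquad
\lambda_u:=\exp(6m\rho_u).
\]
Call $u$ \emph{curved} if $m\sigma_u>\Lambda$, and \emph{flat} otherwise.

\begin{claim}
If $u$ is curved, $v\ne u$ and $0\le s\le2m-2$, then
\[
\lambda_u^{\,v-u}\,g(t_u+s)\le\exp(-\Lambda)\,g(t_v+s).
\]
\end{claim}

\noindent\emph{Proof of Claim.}
Let $\psi(t):=\varphi(t)-\rho_ut$. Since $t_v-t_u=6m(v-u)$, we must show that $\psi(t_v+s)-\psi(t_u+s)\ge\Lambda$. The sequence $\psi$ is convex, with slope $-\sigma_u/2$ at $t_u$ and slope $\sigma_u/2$ at $t_u+2m$. Walk from $t_u+s$ to $t_v+s$ in unit steps, of which there are at least $6m$. At most $2m$ steps lie inside $[t_u,t_u+2m]$, and each of them lowers $\psi$ by at most $\sigma_u/2$. Every other step leads away from this interval and raises $\psi$ by at least $\sigma_u/2$. The total increase is at least $m\sigma_u>\Lambda$.\hfill$\diamond$

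\medskip
We now compensate for the stray contributions. Fix $s\in\{0,\dots,2m-2\}$. Define a vector $f$ and a square matrix $\Gamma$, indexed by $0,\dots,2b-2$, by
\[
f_v:=\frac{w(t_v+s)}{g(t_v+s)},\qquad
\Gamma_{vu}:=\begin{cases}\lambda_u^{\,v-u}\,g(t_u+s)/g(t_v+s)&\text{if $u$ is curved and $u\ne v$,}\\0&\text{otherwise.}\end{cases}
\]
By the Claim, every row of $\Gamma$ has sum at most $B\exp(-\Lambda)=\delta\le1/2$. Also $\|f\|_\infty\le2$. The system $(I+\Gamma)\xi=f$ thus has a solution with $\|\xi\|_\infty\le4$, and this solution satisfies
\[
\|\xi-f\|_\infty=\|\Gamma\xi\|_\infty\le4\delta .
\]
Set $w_u(s):=\xi_u\,g(t_u+s)$. Doing this for every $s$ defines sequences $w_u$ with two properties. First, $w_u$ is $4(k-\ell+1)\delta$-close to $g(t_u+\cdot)$ on $\{0,\dots,2m-2\}$. Second, multiplying row $v$ of the system by $g(t_v+s)$ gives the exact identity
\begin{equation}\label{eq:exact}
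w(t_v+s)=\sum_{u\text{ curved}}\lambda_u^{\,v-u}\,w_u(s)\;+\;
\begin{cases}w_v(s)&\text{if $v$ is flat,}\\0&\text{if $v$ is curved.}\end{cases}
\end{equation}

Take $v=a+a'$ in~\eqref{eq:exact}. The first term has the form~\eqref{eq:fold} with $W_u=H_m(w_u)$. We compute it by Lemma~\ref{lem:fold}, using the induction hypothesis for each $W_u$. We compute the second term separately in every block $(a,a')$ for which $a+a'$ is flat, using Lemma~\ref{lem:flat}. As $m^{1/k}\le B$, this costs $2^{O(k)}m$ wires per block. The depth is at most $2k+2\ell$.

The $36$ classes together need at most $12B$ recursive circuits, at most $4B^2m$ further wires for folding, and at most $B^2$ flat blocks. So $(*)$ holds with
\begin{equation}\label{eq:rec}
S_\ell=12B\,S_{\ell-1}+2^{O(k)}B^\ell .
\end{equation}
Dividing by $B^\ell$ and unwinding gives $S_k\le12^k2^{O(k)}B^k=n2^{O(k)}$.\qed

\subsection{Proof of Corollary~\ref{cor:examples}}

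For (a), the contiguous $2\times2$ minors give $h(t)^2\le h(t-1)h(t+1)$ for $1\le t\le2n-3$. If $h(t)>0$ for one such $t$, then positivity spreads to all of $\{0,\dots,2n-2\}$ and Theorem~\ref{thm:monotone} applies. Otherwise the matrix has at most two non-zero entries.

For (b), scale the rows and columns of $H_n(h)$ with $h(t)=t!$.

For (c) with $q\ge1$, use $q^{ij}=q^{(i+j)^2/2}q^{-i^2/2}q^{-j^2/2}$. Reversing the columns and scaling the rows replaces $q$ by $1/q$. The Gaussian matrix is a scaling of $(q^{ij})$ with $q=\exp(2\gamma)$.

For (d), we may take $n$ to be a power of two. The lower left quarter of the matrix becomes $H_{n/2}(f(1+\cdot))$ when its columns are reversed. Recursing on the two diagonal quarters costs a further factor of $\log n$.\qed

\section{Tropical circuits}\label{sec:tropical}

In the tropical semiring a stray contribution does no harm as long as it is below the true entry, so no compensation is needed. We use this to prove Theorems~\ref{thm:legendre} and~\ref{thm:depth}.

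\subsection{Proof of Theorem~\ref{thm:legendre}}

The recursion of Section~\ref{sec:folding} loses a constant factor at each level because it thins out the matrix. Here we discard only an $O(1/\log n)$ fraction of the rows at each level, and we recover them at the end by random shifts.

It suffices to compute the matrix $(i-j)^2$ for $n\le i<2n$ and $0\le j<n$. Indeed, after reversing the columns and adding constants to the rows and columns, this becomes twice the Legendre matrix, and we can halve all weights. Let
\[
k:=\lceil\log(2n)\rceil,\qquad Q:=4k,\qquad K:=2Q^2,\qquad L_\ell:=K2^\ell,\qquad G_\ell:=2Q2^\ell .
\]
Note that $G_\ell^2=2K4^\ell$. Call an integer $i$ \emph{$\ell$-good} if $(i\bmod L_\nu)\ge G_\nu+2^\nu$ for all $1\le\nu\le\ell$.

\begin{lemma}\label{lem:periodic}
For each $\ell\ge0$ there is a function $M_\ell\colon\Z\times\Z\to\mathbb R\cup\{-\infty\}$, with period $L_\ell$ in each argument, such that
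\begin{enumerate}[label=(\alph*),noitemsep]
\item $M_\ell(i,j)\le\min\{(i-j)^2,\,G_\ell^2\}$ for all $i,j$;
\item $M_\ell(i,j)=(i-j)^2$ if $i$ is $\ell$-good and $0\le i-j<2^\ell$;
\item the matrix $(M_\ell(r,r'))_{0\le r,r'<L_\ell}$ has a tropical circuit of size at most $(4\ell+1)L_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0(i,j)$ be $0$ if $i\equiv j\pmod K$ and $-\infty$ otherwise. Given $M_\ell$, put $m:=2^\ell$, $L:=L_{\ell+1}$, $G:=G_{\ell+1}$, and
\[
T(i,j):=\max\bigl\{M_\ell(i,j),\;M_\ell(i,j+m)+2m(i-j)-m^2\bigr\}.
\]
We have $(i-j-m)^2+2m(i-j)-m^2=(i-j)^2$. Hence $T(i,j)\le(i-j)^2$, with equality when $i$ is $\ell$-good and $0\le i-j<2m$. For $0\le r,r'<L$, define $M_{\ell+1}(r,r'):=T(r,r')$ if $r,r'\ge G$, and $M_{\ell+1}(r,r'):=-\infty$ otherwise. Extend this definition periodically.

For (a), note that $M_{\ell+1}\le G_\ell^2+2mL=6Km^2\le G^2$. Suppose that $M_{\ell+1}(i,j)$ is finite, and let $r,r'$ be the residues of $i,j$ modulo $L$. If $i-j=r-r'$, then $M_{\ell+1}(i,j)=T(r,r')\le(i-j)^2$. If not, then $|i-j|\ge L-|r-r'|>G$, and the bound $G^2$ suffices.

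For (b), let $i$ be $(\ell+1)$-good and let $s:=i-j$ satisfy $0\le s<2m$. Then $r\ge G+2m$, so $r'=r-s>G$. Moreover $r$ is $\ell$-good, because each $L_\nu$ with $\nu\le\ell$ divides $L$. Thus $M_{\ell+1}(i,j)=T(r,r-s)=s^2$.

For (c), take two copies of the circuit for $M_\ell$. Join each input $r'\ge G$ to input $r'\bmod L_\ell$ of the first copy with weight $0$, and to input $(r'+m)\bmod L_\ell$ of the second with weight $-2mr'-m^2$. Join output $r\bmod L_\ell$ of the two copies to each output $r\ge G$, with weights $0$ and $2mr$. The size is at most $2(4\ell+1)L_\ell+4L=(4\ell+5)L$.
\end{proof}

Now $0<i-j<2^k$ throughout our matrix. For any integer $\tau$, the matrix $M_k(i+\tau,j+\tau)$ is therefore at most $(i-j)^2$ everywhere, and it is exact in every row for which $i+\tau$ is $k$-good. It has a circuit of size $2n+(4k+1)L_k=O(nk^3)$.

If $\tau$ is uniform modulo $L_k$, then $i+\tau$ fails to be $k$-good with probability at most $k(2Q+1)/K\le1/2$. Choose $k$ such shifts independently. The probability that some row is exact for none of them is at most $n2^{-k}\le1/2$. For a successful choice, the maximum of the $k$ matrices is $(i-j)^2$, and the total size is $O(nk^4)$.\qed

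\subsection{Upper bound in Theorem~\ref{thm:depth}}

Let $k:=\lceil d/2\rceil$ and let $B$ be the least even integer with $B^k\ge n$. We show by induction that for every convex $h$, the matrix $H_{B^\ell}(h)$ has a circuit of depth $2\ell-1$ and size at most $T_\ell$, where
\[
T_1=B^2,\qquad T_\ell=4B\,T_{\ell-1}+4B^{\ell+1}.
\]
This gives $T_k=O(4^kB^{k+1})$, which is $O(n^{1+1/k})$ for fixed $d$.

The case $\ell=1$ is the obvious circuit. For $\ell\ge2$, use~\eqref{eq:class} with $m=B^{\ell-1}$ and $c=2$, and fix a class. The sequence $D(t):=h(t+2m)-h(t)$ is non-decreasing. Set $\mu_u:=D(t_u)$. For $0\le s\le2m-2$ we have $D(t_x+s)\ge\mu_u$ when $x\ge u$, and $D(t_x+s)\le\mu_u$ when $x<u$. Summing over the indices $x$ between $u$ and $v$ gives
\[
h(t_u+s)+\mu_u(v-u)\le h(t_v+s),
\]
with equality for $u=v$. So the class is exactly the matrix of Lemma~\ref{lem:fold} with $W_u=H_m(h(t_u+\cdot))$. There are four classes, each with $B-1$ indices $u$, and the recurrence follows.\qed

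\subsection{Lower bounds in Theorem~\ref{thm:depth}}

Consider a tropical circuit of size $s$ for $H_n(h)$. For each pair $(i,j)$, fix a path of maximum weight from input $j$ to output $i$.

\begin{lemma}\label{lem:disjoint}
If $i<i'$ and $j<j'$, then the paths of $(i,j)$ and $(i',j')$ have no gate in common.
\end{lemma}

\begin{proof}
Exchanging the two paths at a common gate would give paths for $(i,j')$ and $(i',j)$ of total weight $h(i+j)+h(i'+j')$. By strict convexity this exceeds $h(i+j')+h(i'+j)$.
\end{proof}

\paragraph{Bounded depth}
Let $\Pi_v$ be the set of pairs whose paths contain the gate $v$. Every $(i,j)\in\Pi_v$ is either the pair with the smallest column in its row of $\Pi_v$, or the pair with the largest row in its column of $\Pi_v$. Otherwise $\Pi_v$ would contain $(i,j_0)$ and $(i_1,j)$ with $j_0<j$ and $i<i_1$, contrary to Lemma~\ref{lem:disjoint}. In particular $|\Pi_v|\le2n$.

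Let $\Delta:=8s/n$, and note that $\Delta\ge8$ since $s\ge n$. At most $n/4$ gates meet more than $\Delta$ wires, and they lie on the paths of at most $n^2/2$ pairs. On the path of each remaining pair $(i,j)$, choose a gate $v$ that is at most $k=\lceil d/2\rceil$ wires from both ends. By the preceding paragraph, the pair is determined by $v$ together with one of its two ends. There are $2n$ choices for that end, and then at most $1+\Delta+\dots+\Delta^k\le2\Delta^k$ choices for $v$. Hence $n^2/2\le4n\Delta^k$, which gives $s\ge(n/8)^{1+1/k}$.

\paragraph{Unbounded depth}
Here we follow Pippenger and Valiant~\cite{pv}. Let $p:=\lfloor n/2\rfloor$. For $0\le j,t<p$, let $c_{jt}$ be the sum of the out-degrees of the gates on the path of $(j+t,j)$. For fixed $t$ these paths are disjoint by Lemma~\ref{lem:disjoint}, so $\sum_jc_{jt}\le s$.

For fixed $j$, start a random walk at input $j$ and let it leave each gate by a uniformly chosen wire. It follows the path of $(j+t,j)$ with probability at least $2^{-c_{jt}}$, and these events are disjoint. Thus $\sum_t2^{-c_{jt}}\le1$, and Jensen's inequality gives $\sum_tc_{jt}\ge p\log p$. Summing over $j$, we obtain $ps\ge p^2\log p$.\qed

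\begin{remark}
Both lower bounds also hold for monotone circuits computing $(q^{ij})$ with $q>4^{n^2}$. We may assume that $s\le n^2$. A circuit has at most $2^s$ paths, so the heaviest path of each pair carries at least a $2^{-s}$ fraction of its entry. An exchange as in Lemma~\ref{lem:disjoint} would then give $q\le4^s$. Hence Theorem~\ref{thm:monotone} cannot be improved to $o(n\log n)$.
\end{remark}

\section{Convex/concave separation}\label{sec:concave}

We now prove Theorem~\ref{thm:concave}. The entries there have such different magnitudes that almost every one of them needs a wire of its own.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Suppose that $H_n(2^{-g})$ has a monotone circuit of size $s<n^2$. Delete the wires of weight zero and the gates that no input reaches. Give a wire of weight $z$ the \emph{cost} $-\log z$, and let $c(i,j)$ be the least cost of a path from input $j$ to output $i$. As there are at most $2^s$ paths,
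\begin{equation}\label{eq:cost}
g(i+j)\le c(i,j)\le g(i+j)+s .
\end{equation}
For a tropical circuit computing $H_n(-g)$, let the cost of a wire be the negative of its weight. Then~\eqref{eq:cost} holds again, and the rest of the proof covers both cases.

Let $\pi(v)$ be the least cost of a path from any input to the gate $v$. Define the \emph{reduced cost} of a wire from $v$ to $v'$ as its cost plus $\pi(v)-\pi(v')$. Reduced costs are non-negative. We have $\pi=0$ at the inputs, and $0\le\pi\le g(i)+s$ at output $i$.

For each pair $(i,j)$ with $j\ge1$, fix a cheapest path and let $t:=i+j$. The total reduced cost of this path lies between $g(t)-g(t-1)-s\ge g(t)/2$ and $g(t)+s\le2g(t)$. Assign to the pair a wire of largest reduced cost on its path. The reduced cost of that wire lies in the interval
\[
\bigl[\,g(t)/(2n^2),\;2g(t)\,\bigr].
\]
These intervals are disjoint for different $t$, because $g(t+1)=8n^2g(t)$.

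Suppose that two different pairs $(i,j)$ and $(i',j')$ receive the same wire. Then they have the same sum $t$, and we may assume that $i<i'$. Exchange their paths at the common wire. The two new paths have total cost at most $2g(t)+2s<g(t+1)$. But one of them joins input $j$ to output $i'$ and so costs at least $g(t+1)$, while the other has positive cost. This is a contradiction, so the $n(n-1)$ pairs receive distinct wires.
\end{proof}

Katkova and Vishnyakova~\cite{katkova} proved that all minors of a positive matrix are positive if $a_{ij}a_{i+1,j+1}\ge4a_{i,j+1}a_{i+1,j}$ for all $i,j$. The Toeplitz matrix obtained by reversing the columns of $H_n(2^{-g})$ meets this condition. Thus a totally non-negative Toeplitz matrix can require $n(n-1)$ wires, while by Corollary~\ref{cor:examples} a totally non-negative Hankel matrix never requires more than $n^{1+o(1)}$.

\begin{remark}
We leave two questions open. Can the factor $2^{O(\sqrt{\log n})}$ in Theorem~\ref{thm:monotone} be made polylogarithmic, as it is in Theorem~\ref{thm:legendre}? And what happens for log-concave sequences of moderate curvature other than the Gaussian? The lower triangular Pascal matrix, with entries $\binom ij$, is the natural test case, and none of our results decides it.
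\end{remark}

\begin{thebibliography}{99}\small

\bibitem{smawk} A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2:195--208, 1987.

\bibitem{auricchio} G.~Auricchio, F.~Bassetti, S.~Gualandi, and M.~Veneroni. Computing Kantorovich--Wasserstein distances on $d$-dimensional histograms using $(d+1)$-partite graphs. In \emph{NeurIPS}, 2018. arXiv:1805.07416.

\bibitem{bluestein} L.~I. Bluestein. A linear filtering approach to the computation of discrete Fourier transform. \emph{IEEE Transactions on Audio and Electroacoustics}, 18:451--455, 1970.

\bibitem{bh} A.~Borodin and J.~E. Hopcroft. Routing, merging, and sorting on parallel models of computation. \emph{Journal of Computer and System Sciences}, 30:130--145, 1985.

\bibitem{candes} E.~Cand\`es, L.~Demanet, and L.~Ying. A fast butterfly algorithm for the computation of Fourier integral operators. \emph{Multiscale Modeling and Simulation}, 7:1727--1750, 2009.

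\bibitem{cooley} J.~W. Cooley and J.~W. Tukey. An algorithm for the machine calculation of complex Fourier series. \emph{Mathematics of Computation}, 19:297--301, 1965.

\bibitem{demmel} J.~Demmel, I.~Dumitriu, O.~Holtz, and P.~Koev. Accurate and efficient expression evaluation and linear algebra. \emph{Acta Numerica}, 17:87--145, 2008.

\bibitem{find} M.~Find, M.~G\"o\"os, M.~J\"arvisalo, P.~Kaski, M.~Koivisto, and J.~H. Korhonen. Separating OR, SUM, and XOR circuits. arXiv:1304.0513, 2013.

\bibitem{greengard} L.~Greengard and J.~Strain. The fast Gauss transform. \emph{SIAM Journal on Scientific and Statistical Computing}, 12:79--94, 1991.

\bibitem{grinchuk} M.~I. Grinchuk and I.~S. Sergeev. Thin circulant matrices and lower bounds on the complexity of some Boolean operators. \emph{Diskretny\u{\i} Analiz i Issledovanie Operatsi\u{\i}}, 18:38--53, 2011.

\bibitem{higham} N.~J. Higham. \emph{Accuracy and Stability of Numerical Algorithms}. SIAM, 2nd edition, 2002.

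\bibitem{hrubes} P.~Hrube\v{s}. On $\epsilon$-sensitive monotone computations. \emph{Computational Complexity}, 29, 2020.

\bibitem{jacobs} P.~M. Jacobs and J.~M. Phillips. Optimizing computational-statistical runtime for Wasserstein distance estimation. arXiv:2605.20122, 2026.

\bibitem{js} S.~Jukna and I.~Sergeev. Complexity of linear Boolean operators. \emph{Foundations and Trends in Theoretical Computer Science}, 9(1):1--123, 2013.

\bibitem{katkova} O.~M. Katkova and A.~M. Vishnyakova. On sufficient conditions for the total positivity and for the multiple positivity of matrices. \emph{Linear Algebra and its Applications}, 416:1083--1097, 2006.

\bibitem{litvinov} G.~L. Litvinov. The Maslov dequantization, idempotent and tropical mathematics: A brief introduction. arXiv:math/0507014, 2005.

\bibitem{lucet} Y.~Lucet. Faster than the fast Legendre transform, the linear-time Legendre transform. \emph{Numerical Algorithms}, 16:171--185, 1997.

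\bibitem{openai} OpenAI. An explicit power saving for the exact discrete Fourier transform. Preprint, github.com/openai/math, 2026.

\bibitem{pv} N.~Pippenger and L.~G. Valiant. Shifting graphs and their applications. \emph{Journal of the ACM}, 23:423--432, 1976.

\bibitem{py} N.~Pippenger and A.~C.-C. Yao. Rearrangeable networks with limited depth. \emph{SIAM Journal on Algebraic and Discrete Methods}, 3:411--417, 1982.

\bibitem{serang} O.~Serang. Fast computation on semirings isomorphic to $(\times,\max)$ on $\mathbb R_+$. arXiv:1511.05690, 2015.

\bibitem{toom} A.~L. Toom. The complexity of a scheme of functional elements realizing the multiplication of integers. \emph{Soviet Mathematics Doklady}, 1963.

\end{thebibliography}
\end{document}
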